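\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M_\Phi}
\newcommand{\cE}{\mathcal E}
\newcommand{\Av}{\mathsf A}
\newcommand{\dd}{\,\mathrm d}
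\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\Diff}{Diff}

\title{Existence of Principal Eigenvalues for Transport--Nonlocal Operators: Absolute Continuity and Sharp Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which flows force a transport--nonlocal operator on a compact manifold to have a principal eigenvalue. For an arbitrary $C^1$ flow, existence for every continuous potential is equivalent to absolute continuity of all invariant probability measures. For a given potential we prove an integral criterion that extends the quotient criterion of Liang, Zhang and Zhang from compact abelian group actions to all flows. It is necessary and sufficient for a spectral gap that, at each coupling strength, is uniform among potentials with the same ergodic averages. For minimal flows we find the critical regularity. On the two-torus, existence holds for all potentials of class $C^{1/2}$ and can fail for every smaller H\"older exponent. In every higher dimension it can fail for a smooth, minimal, uniquely ergodic flow and a smooth potential.
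\end{abstract}

\section{Introduction}

Let $M$ be a closed connected Riemannian manifold, and write $m$ for its volume, scaled to be a probability measure. A $C^1$ vector field $V$ with flow $\Phi_t$, a real potential $a\in C(M)$ and a kernel $K$ determine the operator
\[
\cL=V+a+\cK,\qquad (\cK u)(x)=\int_M K(x,y)u(y)\dd m(y).
\]
It acts in $C(M)$, on the domain $D(V)$ of the generator of $u\mapsto u\circ\Phi_t$. The word \emph{kernel} always refers to a function with the following property.
\begin{description}
\item[(K)] $K$ is continuous and nonnegative on $M\times M$, and is at least $\kappa_0$ on the set $\{\dist(x,y)<\rho_0\}$, for some $\kappa_0,\rho_0>0$.
\end{description}

\begin{definition}
Let $s(\cL)$ be the supremum of the real parts of the spectrum of $\cL$. We say that $\cL$ \emph{has a principal eigenvalue} if $\cL\varphi=s(\cL)\varphi$ for some strictly positive $\varphi\in D(V)$.
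\end{definition}

Let $\cM$ be the set of invariant probability measures, and put
\[
S_ta=\int_0^t a\circ\Phi_s\dd s,\qquad
\omega(a)=\lim_{t\to\infty}\frac1t\max_M S_ta=\max_{\nu\in\cM}\int a\dd\nu .
\]
A measure attaining the last maximum is called \emph{maximizing} for $a$. Absolute continuity and singularity are always understood with respect to $m$.

\paragraph{Background and motivation.}
Nonlocal dispersal does not regularize, and a principal eigenvalue may be missing even when $V=0$ \cite{Coville,ShenZhang}. Problems with drift have been studied mainly in one space dimension; see \cite{CovilleHamel,DGL} and the recent papers \cite{TongZhou,Vo,WFLN}.

The closest earlier work is that of Liang, Zhang and Zhang \cite{LZZ}, who introduced the setting above. Their Theorem~1 shows that a principal eigenvalue exists exactly when $s(\cL)>\omega(a)$. They verify this inequality for two classes of flows. Their Theorem~2 treats uniquely ergodic flows. It assumes either that the invariant measure has a bounded density, their condition (AC), or that $S_ta-t\omega(a)$ is uniformly bounded below, their condition (BD). Their Theorem~3 treats flows generated by isometric actions of compact abelian groups, and assumes that an integral over the orbit space diverges.

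Three questions remain. Is there a criterion of this kind for a general flow? Which flows give existence for every potential? And can the extra hypotheses in the uniquely ergodic case be dropped, at least for minimal flows and regular potentials? We answer all three.

\paragraph{Main results.}
Define
\[
\bar a(x)=\limsup_{t\to\infty}\frac{S_ta(x)}t,\qquad
\chi=\lim_{T\to\infty}\frac1T\int_0^T\exp\Bigl(\tfrac12S_t\dv V\Bigr)\dd t .
\]
The second limit exists in $L^2(m)$ by the mean ergodic theorem. The measure $\chi^2m$ is invariant, possibly zero, and $\chi=1$ if $\dv V=0$. Set
\begin{equation}\label{eq:Gstar}
G_*(a)=\int_{\{\chi>0\}}\frac{\chi^2}{\omega(a)-\bar a}\dd m\in[0,+\infty].
\end{equation}
We write $a'\sim a$ if $a'\in C(M)$ and $\int a'\dd\nu=\int a\dd\nu$ for all $\nu\in\cM$. Finally, fix a partition of $M$ into Borel sets $E_1,\dots,E_{N_0}$ of diameter less than $\rho_0$, and put $\kappa=\kappa_0/N_0$.

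\begin{mainthm}[Arbitrary flows]\label{thm:A}
Let $V$ be any $C^1$ vector field and $a\in C(M)$.
\begin{enumerate}
\item If $\kappa G_*(a)>1$, then $\cL$ has a principal eigenvalue, and $\inf_{a'\sim a}s(V+a'+\cK)>\omega(a)$.
\item If $\|K\|_\infty G_*(a)\le1$, then $\inf_{a'\sim a}s(V+a'+\cK)=\omega(a)$.
\item Consequently, $G_*(a)=+\infty$ if and only if
\[
\inf_{a'\sim a}s(V+a'+\varepsilon\cK)>\omega(a)\qquad\text{for every }\varepsilon>0 .
\]
\end{enumerate}
Moreover, $G_*(a)=+\infty$ whenever $a$ has a maximizing measure that is not singular.
\end{mainthm}

This contains \cite[Theorem~3]{LZZ} and the case (AC) of \cite[Theorem~2]{LZZ}. For a constant kernel one may take $\kappa=\|K\|_\infty$, so the thresholds in (i) and (ii) coincide. Theorem~\ref{thm:formula} computes the infimum exactly for every kernel.

\begin{mainthm}[Existence for all potentials]\label{thm:B}
For any $C^1$ vector field $V$ and any kernel $K$, the following are equivalent:
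\begin{enumerate}
\item $V+a+\cK$ has a principal eigenvalue for every $a\in C(M)$;
\item every invariant probability measure of the flow is absolutely continuous.
\end{enumerate}
If \textup{(ii)} fails, there is a potential with $\|a\|_\infty\le8\|K\|_\infty$ and no principal eigenvalue.
\end{mainthm}

For a uniquely ergodic flow, the exact replacement for (AC) is therefore absolute continuity, with no bound on the density. When the invariant measure is singular, one may still hope that regularity of $a$ restores existence. The next theorem settles this for minimal flows, that is, flows whose orbits are all dense. Here $\T=\mathbb R/\Z$, and tori carry the flat metric.

\begin{mainthm}[Minimal flows]\label{thm:C}
Let $K$ be any kernel on $\T^d$.
\begin{enumerate}
\item If $d=2$, $V$ is $C^2$ with minimal flow, and $a\in C^{1/2}$, then $\cL$ has a principal eigenvalue.
\item If $d=2$ and $0<\beta<1/2$, there are a $C^\infty$ field $V$ with minimal, uniquely ergodic flow and a potential $a\in C^\beta$ such that $\cL$ has no principal eigenvalue.
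\item If $d\ge3$, there is a $C^\infty$ field $V$ with minimal, uniquely ergodic flow such that $V+\frac12\dv V+\cK$ has no principal eigenvalue.
\end{enumerate}
\end{mainthm}

\begin{remark}
Several ideas come from earlier work. Theorem~\ref{thm:formula} uses the variational method of Donsker and Varadhan \cite{DV}, and its lower bound extends the gap identity in the proof of \cite[Theorem~2.8]{LZZ}. Lemma~\ref{lem:block} is a quantitative relative of Jenkinson's theorem that every ergodic measure is uniquely maximizing \cite{Jenkinson}. The examples in Theorem~\ref{thm:C} use approximation by conjugation in the spirit of Anosov and Katok \cite{AK}. Perturbing two circle factors in turn recalls Yoccoz's counterexample to the Denjoy--Koksma inequality in dimension two \cite{Yoccoz}. Zero-mean cocycles whose sums diverge along some orbits go back to Besicovitch; see \cite{FL} for H\"older examples. Here the sums must tend to $-\infty$ at Lebesgue-almost every point, and at a summable rate.
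\end{remark}

\paragraph{Organization of the paper.}
Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:criterion}, \ref{sec:singular} and~\ref{sec:minimal}, respectively. Section~\ref{sec:applications} treats flows with an invariant volume and flows with stagnation points. It also shows that the uniformity in Theorem~\ref{thm:A}(iii) cannot be omitted.

\section{An ergodic criterion for arbitrary flows}\label{sec:criterion}

Write $\Av_Ta=T^{-1}S_Ta$. Then $\Av_Ta\sim a$ and $\max\Av_Ta\to\omega(a)$. The functional $\omega$ is subadditive, positively homogeneous and $1$-Lipschitz. The maps $\Phi_t$ preserve $m$-null sets, so both parts of the Lebesgue decomposition $\nu=\rho\,m+\nu_s$ of an invariant measure are invariant. In particular, an ergodic measure is either absolutely continuous or singular. We put
\[
h(\nu)=\int\sqrt\rho\dd m,\qquad
I_*(a)=\int_M\int_0^\infty e^{S_ta-t\omega(a)}\dd t\dd m .
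\]
Thus $h(\nu)$ is the Hellinger affinity of $\nu$ and $m$, and it vanishes exactly when $\nu$ is singular.

We use the following results of \cite{LZZ}: Theorem~1, Theorem~2.7(i), Proposition~2.5, Corollary~2.10 and Remark~2.11.

\begin{proposition}[\cite{LZZ}]\label{prop:LZZ}
\leavevmode
\begin{enumerate}
\item $\cL$ has a principal eigenvalue if and only if $s(\cL)>\omega(a)$.
\item If $\psi\in D(V)$ is strictly positive and $\cL\psi\le\lambda\psi$, then $s(\cL)\le\lambda$.
\item There is $\varepsilon_c(a)\ge0$ such that, for $\varepsilon>0$, the operator $V+a+\varepsilon\cK$ has a principal eigenvalue exactly when $\varepsilon>\varepsilon_c(a)$. If $I_*(a)=+\infty$, then $\varepsilon_c(a)=0$. Otherwise $\varepsilon_c(a)\ge(\|K\|_\infty I_*(a))^{-1}$.
\end{enumerate}
\end{proposition}

For $\lambda>\omega(a)$ let $G_a(\lambda)=\int\chi^2(\lambda-\bar a)^{-1}\dd m$. Since $\bar a\le\omega(a)$ everywhere, $G_a(\lambda)$ increases to $G_*(a)$ as $\lambda\downarrow\omega(a)$.

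\begin{lemma}\label{lem:G}
For $\lambda>\omega(a)$,
\[
G_a(\lambda)=\max_{\nu\in\cM}\frac{h(\nu)^2}{\lambda-\int a\dd\nu}
\qquad\text{and}\qquad
G_a(\lambda)\le\int\frac{\mathrm dm}{\lambda-\bar a}.
\]
\end{lemma}

\begin{proof}
The Jacobian of $\Phi_t$ is $\exp(S_t\dv V)$. Hence $U_tv=\exp(\frac12S_t\dv V)\,v\circ\Phi_t$ is a strongly continuous unitary group on $L^2(m)$. A function $v\ge0$ is fixed by this group exactly when $v^2m$ is invariant. The mean ergodic theorem gives $\chi=\Pi1$, where $\Pi$ is the orthogonal projection onto the fixed vectors. The function $g=(\lambda-\bar a)^{-1}$ is positive, bounded and invariant, so multiplication by $g$ or $\sqrt g$ commutes with $U_t$ and with $\Pi$. In particular $G_a(\lambda)=\|\Pi\sqrt g\|_2^2\le\int g\dd m$.

Let $\nu=v^2m+\nu_s\in\cM$ with $v\ge0$. Then $v$ is fixed, so $h(\nu)=\langle v,1\rangle=\langle v,\chi\rangle$. By the Cauchy--Schwarz inequality and Birkhoff's theorem,
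\[
h(\nu)^2\le G_a(\lambda)\int(\lambda-\bar a)v^2\dd m
\le G_a(\lambda)\int(\lambda-\bar a)\dd\nu
=G_a(\lambda)\Bigl(\lambda-\int a\dd\nu\Bigr).
\]
If $\chi\ne0$, equality holds for $\nu=v^2m$ with $v=g\chi/\|g\chi\|_2$, which is an invariant probability measure. If $\chi=0$, both sides vanish for every $\nu$.
\end{proof}

For $\nu\in\cM$ define
\[
\cE(\nu)=\inf\Bigl\{\int\frac{\cK\psi}{\psi}\dd\nu:\ \psi\in C(M),\ \psi>0\Bigr\}.
\]

\begin{lemma}\label{lem:E}
We have $\kappa\,h(\nu)^2\le\cE(\nu)\le\|K\|_\infty h(\nu)^2$.
\end{lemma}

\begin{proof}
Write $\nu=\rho\,m+\nu_s$. By (K) and two applications of the Cauchy--Schwarz inequality,
\[
\int\frac{\cK\psi}\psi\dd\nu
\ge\kappa_0\sum_i\int_{E_i}\psi\dd m\int_{E_i}\frac\rho\psi\dd m
\ge\kappa_0\sum_i\Bigl(\int_{E_i}\sqrt\rho\dd m\Bigr)^2\ge\kappa\,h(\nu)^2 .
\]
In the other direction, $\int\psi^{-1}\cK\psi\dd\nu\le\|K\|_\infty\int\psi\dd m\int\psi^{-1}\dd\nu$. Let $\psi_n=n$ on an $m$-null set carrying $\nu_s$, and let $\psi_n=\min\{n,\max\{\sqrt\rho,1/n\}\}$ elsewhere. Both $\int\psi_n\dd m$ and $\int\psi_n^{-1}\dd\nu$ are at most $h(\nu)+1/n$. Each $\psi_n$ is the $(m+\nu)$-almost everywhere limit of continuous functions with values in $[1/n,n]$. Hence $\cE(\nu)\le\|K\|_\infty(h(\nu)+1/n)^2$ for all $n$.
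\end{proof}

\begin{theorem}\label{thm:formula}
For every $a\in C(M)$,
\[
\inf_{a'\sim a}s(V+a'+\cK)=\max_{\nu\in\cM}\Bigl\{\int a\dd\nu+\cE(\nu)\Bigr\}.
\]
\end{theorem}

\begin{proof}
Call the right-hand side $\Lambda$. The maximum is attained because $\cE$ is upper semicontinuous, and it is unchanged if $a$ is replaced by $a'\sim a$.

Let $\lambda>s(\cL)$. Since $\cL$ generates a positive semigroup, $\psi=(\lambda-\cL)^{-1}1$ is nonnegative \cite[Section~VI.1]{EN}. At a zero of $\psi$ we would have $V\psi=0$ and hence $-\cK\psi=1$, which is impossible. So $\psi>0$ and
\[
\lambda\ge V\log\psi+a+\cK\psi/\psi .
\]
The first term on the right has integral zero for every $\nu\in\cM$. Thus $\lambda\ge\Lambda$, and $s(\cL)\ge\Lambda$. The same holds for every $a'\sim a$.

For the reverse inequality put $c_u=a+e^{-u}\cK e^u$ for $u\in C^1(M)$. The integral $\int c_u\dd\nu$ is convex and continuous in $u$. It is affine and continuous in $\nu$ on the compact convex set $\cM$. The minimax theorem \cite{Sion} and the density of $C^1(M)$ in $C(M)$ give $\Lambda=\inf_u\omega(c_u)$. Given $u$ and $T>0$, set
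\[
a'=a-Vu+\Av_Tc_u-c_u .
\]
Then $a'\sim a$ and $(V+a'+\cK)e^u=(\Av_Tc_u)e^u$. Proposition~\ref{prop:LZZ}(ii) yields $s(V+a'+\cK)\le\max\Av_Tc_u$. Let $T\to\infty$ and take the infimum over $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\Lambda$ be as in the last proof. If $\kappa G_*(a)>1$, choose $\lambda>\omega(a)$ with $\kappa G_a(\lambda)\ge1$. Lemma~\ref{lem:G} gives $\nu$ with $\int a\dd\nu+\kappa h(\nu)^2\ge\lambda$. Hence $\Lambda\ge\lambda$ by Lemma~\ref{lem:E}, and (i) follows from Proposition~\ref{prop:LZZ}(i).

If $\|K\|_\infty G_*(a)\le1$, the same lemmas give $\int a\dd\nu+\cE(\nu)\le\lambda$ for all $\nu$ and all $\lambda>\omega(a)$. Since $\cE\ge0$, we get $\Lambda=\omega(a)$. This proves (ii), and (iii) follows on replacing $K$ by $\varepsilon K$. Finally, a maximizing measure with $h(\nu)>0$ gives $G_a(\lambda)\ge h(\nu)^2/(\lambda-\omega(a))\to+\infty$.
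\end{proof}

\section{Singular invariant measures}\label{sec:singular}

We now use a singular ergodic measure $\nu_0$ to build a potential with $I_*<\infty$. The building block is maximized by $\nu_0$, yet is close to $-\gamma$ or smaller on most of $M$.

\begin{lemma}\label{lem:block}
Let $\nu_0\in\cM$ be ergodic and singular, and let $0<\delta\le\gamma/8$. There are $c,f\in C(M)$ with
\[
0\le f\le\gamma,\qquad \int f\dd m\le\delta,\qquad
-2\gamma\le c\le f-\tfrac78\gamma,\qquad \omega(c)=\int c\dd\nu_0=0 .
\]
\end{lemma}

\begin{proof}
Regularity of the measures and Urysohn's lemma give $f$ with the first two properties and with $\int f\dd\nu_0\ge\gamma-\delta/2$. Starting from $g_0=f$, we construct functions $g_n$ such that
\[
d_n:=\omega(g_n)-\int g_n\dd\nu_0\le2^{-n-1}\delta .
\]
This holds for $n=0$. Given $g_n$, put $r_n=(\Av_Tg_n-\int g_n\dd\nu_0)^+$. By the $L^1$ ergodic theorem and the convergence $\max\Av_Tg_n\to\omega(g_n)$, we can take $T$ so large that
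\[
\int r_n\dd\nu_0\le2^{-n-2}\delta,\qquad \|r_n\|_\infty\le2^{-n}\delta .
\]
Let $g_{n+1}=g_n-r_n$. Then $g_{n+1}\sim\min\{\Av_Tg_n,\int g_n\dd\nu_0\}$, so $\omega(g_{n+1})\le\int g_n\dd\nu_0$. Hence $d_{n+1}\le\int r_n\dd\nu_0\le2^{-n-2}\delta$.

The $g_n$ converge uniformly to a function $g$ with $f-2\delta\le g\le f$ and $\omega(g)=\int g\dd\nu_0\in[\gamma-\delta,\gamma]$. Take $c=g-\omega(g)$.
\end{proof}

\begin{proposition}\label{prop:bad}
Suppose that $a$ has a singular ergodic maximizing measure $\nu_0$, and let $\gamma>0$. There is $c\in C(M)$ with $\|c\|_\infty\le2\gamma$ and $I_*(a+c)<\infty$. If $a=0$, one can arrange that $I_*(c)\le4/\gamma$.
\end{proposition}

\begin{proof}
Subtracting a constant, assume $\omega(a)=0$. Put $D=\|\dv V\|_\infty$, $\sigma_k=2^{-k-2}\gamma$, $T_0=0$ and $\delta_0=\gamma/8$. We choose $T_k$, $\delta_k$ and $(c_k,f_k)$ inductively, in this order. The function $b_k=a+\sum_{1\le j<k}2^{-j}c_j$ has $\omega(b_k)\le0$. So there is $T_k\ge T_{k-1}+1$ with
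\begin{equation}\label{eq:Tk}
S_tb_k\le\sigma_kt\quad\text{for all }t\ge T_k,\qquad
2\int_{T_k}^\infty e^{-2\sigma_kt}\dd t\le\frac{2^{-k}}\gamma .
\end{equation}
Next take $0<\delta_k\le\delta_{k-1}$ with $\delta_kT_ke^{(\gamma+D)T_k}\le1$. Let $(c_k,f_k)$ be given by Lemma~\ref{lem:block} with $\delta=\delta_k$.

Set $c=\sum_{k\ge1}2^{-k}c_k$. Then $\|c\|_\infty\le2\gamma$. Subadditivity gives $\omega(a+c)\le0$, and testing with $\nu_0$ gives $\omega(a+c)=0$.

For $k\ge0$ let $F_k=\sum_{j>k}2^{-j}f_j$, so that $0\le F_k\le\gamma$ and $\int F_k\dd m\le\delta_{k+1}$. We have $e^x\le1+xe^x$ for $x\ge0$, and $\int F_k\circ\Phi_s\dd m\le e^{Ds}\int F_k\dd m$. Therefore
\begin{equation}\label{eq:Fk}
\int e^{S_tF_k}\dd m\le1+te^{(\gamma+D)t}\delta_{k+1}\le2\qquad(0\le t\le T_{k+1}).
\end{equation}
Let $k\ge1$ and $T_k\le t\le T_{k+1}$. Use \eqref{eq:Tk} for $b_k$, the bound $c_k\le\gamma/8$ for the $k$th term, and $c_j\le f_j-\frac78\gamma$ for $j>k$. This gives
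\[
S_t(a+c)\le2^{-k}\gamma t\Bigl(\frac14+\frac18-\frac78\Bigr)+S_tF_k=-2\sigma_kt+S_tF_k .
\]
By \eqref{eq:Tk} and \eqref{eq:Fk}, the times $t\ge T_1$ contribute at most $\sum_k2^{-k}/\gamma=1/\gamma$ to $I_*(a+c)$. The times $t\le T_1$ contribute a finite amount. If $a=0$, then $S_tc\le-\frac78\gamma t+S_tF_0$, and this amount is at most $16/(7\gamma)<3/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Under (ii), every potential has an absolutely continuous maximizing measure, and Theorem~\ref{thm:A} gives (i). If (ii) fails, some invariant measure charges an $m$-null set. So does one of its ergodic components, which is then singular. This component is maximizing for the zero potential. Proposition~\ref{prop:bad} with $\gamma=4\|K\|_\infty$ gives $c$ with $\|c\|_\infty\le8\|K\|_\infty$ and $\|K\|_\infty I_*(c)\le1$. By Proposition~\ref{prop:LZZ}(iii), $V+c+\cK$ has no principal eigenvalue.
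\end{proof}

The theorem has a local form.

\begin{corollary}\label{cor:local}
Let $\mathcal O\subset C(M)$ be open. Then $\varepsilon_c$ vanishes on $\mathcal O$ if and only if every maximizing measure of every $a\in\mathcal O$ is absolutely continuous.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:A}. Almost all ergodic components of a maximizing measure are maximizing. So if the condition fails, some $a\in\mathcal O$ has a singular ergodic maximizing measure. Apply Proposition~\ref{prop:bad} with $\gamma$ small.
\end{proof}

\begin{corollary}\label{cor:UE}
Let the flow be uniquely ergodic, with invariant measure $\mu$. Exactly one of the following holds.
\begin{enumerate}
\item The measure $\mu$ is absolutely continuous. For every $a$ and every kernel there is a principal eigenvalue, and $s(\cL)\ge\int a\dd\mu+\kappa h(\mu)^2$.
\item The measure $\mu$ is singular. The set $\{a:\varepsilon_c(a)>0\}$ is dense and of first category in $C(M)$.
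\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:formula} and Lemma~\ref{lem:E}. Density in (ii) follows from Corollary~\ref{cor:local}. The sets $\{I_*\le n\}$ are closed by Fatou's lemma. They have empty interior: the potentials $a-\Av_Ta+\int a\dd\mu$ converge to $a$, and they have $I_*=+\infty$ because $|S_t(a-\Av_Ta)|\le T\|a\|_\infty$.
\end{proof}

\section{Minimal flows and regularity of the potential}\label{sec:minimal}

For a map $F$ and a function $\varphi$ we write $\varphi_n=\sum_{j<n}\varphi\circ F^j$. The notation $A\asymp B$ means that $A/B$ lies between two positive constants. We denote by $\Diff$ the group of orientation-preserving $C^\infty$ diffeomorphisms of $\T$, by $R_\theta$ the rotation by $\theta$, and by $\rot$ the rotation number.

We use three classical facts; see \cite{Herman}. The rotation number is continuous. A $C^2$ circle diffeomorphism $f$ with irrational rotation number is topologically conjugate to a rotation (Denjoy's theorem). For such $f$ and every denominator $q$ of a convergent of $\rot f$, we have $|\log Df^q|\le\operatorname{Var}(\log Df)$ (Denjoy's inequality).

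\subsection{Cross-sections}

\begin{lemma}\label{lem:section}
Let $\Sigma$ be a smooth closed hypersurface that is transverse to $V$ and meets every forward and backward orbit. Let $F$ be the return map, $r$ the return time, and $\varphi=S_ra-r\omega(a)$. Then $I_*(a)<\infty$ if and only if $\sum_{n\ge0}e^{\varphi_n}$ is integrable on $\Sigma$.
\end{lemma}

\begin{proof}
Put $u=\int_0^\infty e^{S_ta-t\omega(a)}\dd t$, which is bounded below by a positive constant. Splitting the integral at the return times gives $u(\Phi_sy)\asymp u(y)\asymp\sum_ne^{\varphi_n(y)}$ for $y\in\Sigma$ and $0\le s<r(y)$. The map $(y,s)\mapsto\Phi_sy$ is a bijection onto $M$ whose Jacobian is bounded above and below.
\end{proof}

\begin{lemma}\label{lem:suspension}
Let $F$ be a minimal, uniquely ergodic $C^\infty$ diffeomorphism of $\T^{d-1}$ that is smoothly isotopic to the identity. Let $\psi\in C^\beta(\T^{d-1})$ have mean zero for the invariant measure, and suppose that
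\begin{equation}\label{eq:summable}
\sum_{n\ge0}\int\sqrt{\det DF^n}\,e^{\psi_n}\dd y<\infty .
\end{equation}
Then, for every kernel on $\T^d$, there are a $C^\infty$ field $V$ with minimal, uniquely ergodic flow and a potential $a\in C^\beta$ such that $\cL$ has no principal eigenvalue. If $\psi=0$, then $a=\frac12\dv V$.
\end{lemma}

\begin{proof}
Take an isotopy $F_s$ that equals the identity for $s\le1/3$ and $F$ for $s\ge2/3$. On $\T^{d-1}\times\T$ put
\[
V=\partial_s+(\partial_sF_s)\circ F_s^{-1},\qquad a=\tfrac12\dv V+b(s)\psi(y),
\]
where $b\in C_c^\infty(0,1/3)$ has integral one. The return map to $\{s=0\}$ is $F$, with return time one. So the flow is minimal and has a unique invariant measure $\mu$. The averages $\Av_t\dv V$ converge uniformly to $\int\dv V\dd\mu$, while $\int e^{S_t\dv V}\dd m=1$. Hence $\int\dv V\dd\mu=0$ and $\omega(a)=0$.

On the section, $S_1a=\frac12\log\det DF+\psi$. Thus $I_*(a)<\infty$ by Lemma~\ref{lem:section}. Replacing $(V,a)$ by $(\theta V,\theta a)$ divides $I_*$ by $\theta$. For large $\theta$, Proposition~\ref{prop:LZZ}(iii) applies.
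\end{proof}

\subsection{Existence on the two-torus}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
A minimal flow on $\T^2$ has a smooth closed transversal that meets all orbits \cite[Section~14.2]{KH}. Identify it with $\T$. The return map $f$ is a $C^2$ diffeomorphism without periodic points, so it is conjugate to an irrational rotation $R_\theta$. Let $\mu$ be its invariant measure. The flow is uniquely ergodic, and the function $\varphi$ of Lemma~\ref{lem:section} is of class $C^{1/2}$ with $\int\varphi\dd\mu=0$. By Proposition~\ref{prop:LZZ}(iii), it suffices to show that $u=\sum_{n\ge0}e^{\varphi_n}$ is not Lebesgue integrable.

Let $q>2$ be the denominator of a convergent of $\theta$, and put $W=\sum_{j<q}e^{\varphi_j}$. The continuous function $\varphi_q+\log W\circ f^q-\log W$ has $\mu$-mean zero, so it is nonnegative at some point $x$. With $e_j=e^{\varphi_j(x)}$, this says
\begin{equation}\label{eq:balance}
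\sum_{q\le j<2q}e_j\ge\sum_{0\le i<q}e_i .
\end{equation}
Let $J_0$ be the closed arc starting at $x$ with $\mu(J_0)=2/q$. The points $i\theta$, $0\le i<q$, lie one in each of $q$ half-open arcs of length $1/q$ that partition $\T$. Hence the arcs $f^iJ_0$, $0\le i<q$, cover $\T$ with multiplicity at most three. In particular $\sum_{i<q}|f^iJ_0|^{1/2}\ge1$. By continuity there is a subarc $J\ni x$ of $J_0$ whose images have lengths $\ell_i=|f^iJ|$ with
\[
\sum_{0\le i<q}\ell_i^{1/2}=1 .
\]
Denjoy's inequality gives $\sum_{i<2q}\ell_i^{1/2}\le C$, with $C$ independent of $q$. Since $\varphi\in C^{1/2}$, the sums $\varphi_j$ with $j\le2q$ have uniformly bounded oscillation on $J$. For $i<q$ and $y\in f^iJ$, it follows from \eqref{eq:balance} that
\[
u(y)\ge\sum_{q\le j<2q}e^{\varphi_{j-i}(y)}\ge\frac c{e_i}\sum_{q\le j<2q}e_j\ge\frac c{e_i}\sum_{0\le j<q}e_j ,
\]
where $c>0$ does not depend on $q$. Let $\Omega_q=\bigcup_{i<q}f^iJ$. The Cauchy--Schwarz inequality gives
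\[
3\int_{\Omega_q}u\dd y\ge c\Bigl(\sum_{j<q}e_j\Bigr)\Bigl(\sum_{i<q}\frac{\ell_i}{e_i}\Bigr)
\ge c\Bigl(\sum_{i<q}\ell_i^{1/2}\Bigr)^2=c .
\]
On the other hand $|\Omega_q|\le\sum_{i<q}\ell_i\le\max_i\ell_i^{1/2}$. This tends to zero as $q\to\infty$, because $\mu(f^iJ)\le2/q$ and the conjugacy is uniformly continuous. So $u$ is not integrable.
\end{proof}

\subsection{Projective flows on the circle}

Both counterexamples are built from one family of flows. For an integer $q\ge1$ and $0\le\delta\le1$, let $Y_t^{q,\delta}$ be the flow of
\[
\dot x=q^{-1}\bigl(\sin^2\pi qx+\delta^2\cos^2\pi qx\bigr).
\]
It commutes with $R_{1/q}$, and it is the lift of $Y_t^\delta:=Y_t^{1,\delta}$ under $x\mapsto qx$. Identify $x\in\T$ with the line through $\mathbf v=(\cos\pi x,\sin\pi x)$. Then $Y_t^\delta$ is the projective action of
\[
B_t=\begin{pmatrix}\cos\pi\delta t&-\delta^{-1}\sin\pi\delta t\\ \delta\sin\pi\delta t&\cos\pi\delta t\end{pmatrix},
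\qquad\text{and}\qquad DY_t^\delta(x)=|B_t\mathbf v|^{-2}.
\]
For $\delta=0$ we read $\delta^{-1}\sin\pi\delta t$ as $\pi t$. For $\delta>0$, the matrix $\operatorname{diag}(1,\delta)$ conjugates $B_t$ to a rotation. Lifting its projective action, we obtain $\Gamma=\Gamma_{q,\delta}\in\Diff$, commuting with $R_{1/q}$, such that
\begin{equation}\label{eq:Gamma}
Y_t^{q,\delta}=\Gamma R_{\delta t/q}\Gamma^{-1},\quad
D\Gamma=\frac\delta{\cos^2\pi qx+\delta^2\sin^2\pi qx},\quad
D\Gamma^{-1}=\frac\delta{\sin^2\pi qx+\delta^2\cos^2\pi qx}.
\end{equation}

For $g\in\Diff$ put $\zeta(g)=\int_\T\sqrt{Dg}\dd x$. Let $w(t)=1$ for $0\le t\le1$, and $w(t)=(1+\log t)/t$ for $t\ge1$. This function is nonincreasing, and $w(\tau t)\le w(t)/\tau$ for $0<\tau\le1$.

\begin{lemma}\label{lem:zeta}
Let $g,H_1,H_2\in\Diff$.
\begin{enumerate}
\item $\zeta(H_1gH_2^{-1})\le\|DH_1\|_\infty^{1/2}\|DH_2\|_\infty^{1/2}\zeta(g)$.
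\item For all $n\ge0$ and $Q\ge1$, $\sum_{j<Q}\zeta(g^{n+j})\le\bigl(2Q\sum_{j<Q}\zeta(g^j)\bigr)^{1/2}$.
\item If $t\ge0$ and $\delta t\le1/2$, then $\zeta(Y_t^{q,\delta})\le2w(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a change of variables. For (ii), the operator $Uv=\sqrt{Dg}\,v\circ g$ is unitary on $L^2(\T)$, and $\zeta(g^n)=\langle U^n1,1\rangle$. The left-hand side is therefore at most $\|\sum_{j<Q}U^j1\|_2$, whose square is $\sum_{i,j<Q}\zeta(g^{|i-j|})$.

For (iii) we may take $q=1$. Let $\sigma=\|B_t\|$. Then $\sigma\ge\max\{1,t\}$, and the singular value decomposition gives
\[
\zeta(Y_t^\delta)=\int_0^1\frac{\mathrm dx}{(\sigma^2\sin^2\pi x+\sigma^{-2}\cos^2\pi x)^{1/2}}
\le2\int_0^{1/2}\min\Bigl\{\sigma,\frac1{2\sigma x}\Bigr\}\dd x=\frac{1+2\log\sigma}\sigma .\qedhere
\]
\end{proof}

\subsection{Smooth potentials in dimension at least three}

Call $f\in\Diff$ \emph{parabolic} if $f=HR_{p/q}Y_\tau^{q,0}H^{-1}$ for some $H\in\Diff$, some integers $p$ and $q\ge1$, and some $0<\tau\le1$. In that case $\rot f=p/q$, and Lemma~\ref{lem:zeta} gives $\zeta(f^n)\le C_fw(n)$. Hence
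\[
Z(f,\tilde f)=\sum_{n\ge0}\zeta(f^n)\zeta(\tilde f^n)
\]
is finite for every parabolic pair.

\begin{lemma}\label{lem:step-smooth}
Let $f,\tilde f$ be parabolic, with $f$ as above, and let $r\ge1$. For large integers $Q$ there are parabolic maps $f_Q$ with $\rot f_Q=\rot f+1/(2qQ)$ such that, as $Q\to\infty$,
\[
f_Q\to f\ \text{ in }C^r,\qquad Z(f_Q,\tilde f)\to Z(f,\tilde f).
\]
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $Q$ or $n$. Put $\delta=1/(2\tau Q)$, $\Gamma=\Gamma_{q,\delta}$, $p'=2pQ+1$ and $q'=2qQ$. By \eqref{eq:Gamma},
\[
g_Q:=R_{p/q}Y_\tau^{q,\delta}=\Gamma R_{p'/q'}\Gamma^{-1}.
\]
The flow $\Xi_t=\Gamma Y_t^{q',0}\Gamma^{-1}$ commutes with $g_Q$. By \eqref{eq:Gamma} again, its generator has $C^r$ norm at most $Q^{L-2}$ for large $Q$, where $L\ge2$ is a fixed integer. Set $\tau'=Q^{-L}$ and
\[
f_Q=H\,\Xi_{\tau'}g_Q\,H^{-1}=(H\Gamma)R_{p'/q'}Y_{\tau'}^{q',0}(H\Gamma)^{-1}.
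\]
This map is parabolic with the stated rotation number. We have $\Xi_{\tau'}\to\mathrm{id}$ in $C^r$ and $g_Q\to R_{p/q}Y_\tau^{q,0}$ in $C^\infty$. So $f_Q\to f$ in $C^r$.

For $n\le Q$, the derivative of $\Xi_{n\tau'}$ is uniformly bounded and $\delta n\tau\le1/2$. Parts (i) and (iii) of Lemma~\ref{lem:zeta} give
\begin{equation}\label{eq:short}
\zeta(f_Q^n)\le C\zeta(Y_{n\tau}^{q,\delta})\le Cw(n)\qquad(n\le Q).
\end{equation}
Part (ii) then gives
\begin{equation}\label{eq:middle}
\sum_{j<Q}\zeta(f_Q^{n+j})\le CQ^{1/2}\log Q\qquad(n\ge0).
\end{equation}
The second expression for $f_Q$ and the bound $D\Gamma\le1/\delta$ give
\begin{equation}\label{eq:long}
\zeta(f_Q^n)\le CQ\,w(n\tau')\le CQ^{L+1}w(n)\qquad(n\ge0).
\end{equation}
Use \eqref{eq:middle} on blocks of length $Q$ up to $N=Q^{L+2}$, and \eqref{eq:long} beyond $N$. We obtain
\[
\sum_{n\ge Q}\zeta(f_Q^n)w(n)\le CQ^{1/2}\log Q\sum_{1\le i<N/Q}w(iQ)+CQ^{L+1}\sum_{n\ge N}w(n)^2
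\le\frac{C\log^3Q}{Q^{1/2}} .
\]
Since $\zeta(\tilde f^n)\le Cw(n)$, the terms of $Z(f_Q,\tilde f)$ with $n\ge Q$ have vanishing sum. Dominated convergence applies to the other terms by \eqref{eq:short}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(iii)]
Fix $Z_0$ so large that some parabolic pair has $Z<Z_0$. Let $\mathcal X$ be the closure of all such pairs in $\Diff\times\Diff$, with the $C^\infty$ topology. It is a nonempty Baire space, and $Z\le Z_0$ on $\mathcal X$ by Fatou's lemma. For $(l_1,l_2)\in\Z^2\setminus\{0\}$, the condition $l_1\rot f+l_2\rot\tilde f\notin\Z$ defines an open subset of $\mathcal X$. This subset is dense by Lemma~\ref{lem:step-smooth}, applied to a factor whose coefficient $l_i$ is nonzero. Hence $\mathcal X$ contains a pair for which $1$, $\rot f$ and $\rot\tilde f$ are rationally independent.

Let $F$ be the product of $f$, $\tilde f$ and $d-3$ rotations, chosen so that $1$ and all the rotation numbers remain rationally independent. By Denjoy's theorem $F$ is conjugate to a minimal translation, so it is minimal and uniquely ergodic. For $\psi=0$ the sum \eqref{eq:summable} equals $Z(f,\tilde f)$. Apply Lemma~\ref{lem:suspension}.
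\end{proof}

\subsection{H\"older potentials on the two-torus}

Fix $0<\beta<\alpha<1/2$ and put $\varrho=1/(2\alpha)>1$. For $g\in\Diff$ and $\psi\in C(\T)$ write
\[
\zeta_n(g,\psi)=\int_\T\sqrt{Dg^n}\,e^{\psi_n}\dd x,\qquad \mathcal Z(g,\psi)=\sum_{n\ge0}\zeta_n(g,\psi).
\]
Given $0<\tau\le1$, we consider $\delta=1/(\tau Q)\le1$ with $Q$ an integer, and also $\delta=0$, for which we set $Q=\infty$. Let $O_\delta=\{Y_{j\tau}^\delta(1/2):j\in\Z\}$. For $\delta>0$ this is an orbit of period $Q$. The next estimate is where the condition $\alpha<1/2$ enters.

\begin{lemma}\label{lem:tail}
Fix $\tau\in(0,1]$ and $\epsilon>0$. There is $C$, independent of $\delta$ and of $N\ge1$, such that
\[
\sum_{N\le n<2N}\zeta_n\bigl(Y_\tau^\delta,-\epsilon\dist(\cdot,O_\delta)^\alpha\bigr)\le CN^{1-\varrho}\log^2(2N).
\]
Moreover, $\dist(\cdot,O_\delta)\to\dist(\cdot,O_0)$ uniformly as $\delta\to0$.
\end{lemma}

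\begin{proof}
The curve $x(t)=Y_t^\delta(1/2)$ has speed $\xi(t)=(\cos^2\pi\delta t+\delta^{-2}\sin^2\pi\delta t)^{-1}$. Thus $\xi(t)\asymp(1+|t|)^{-2}$ for $|t|\le1/(2\delta)$, uniformly in $\delta$. In particular $x(t)$ is within $C/|t|$ of $0$ in this range. Together with the convergence of $x(j\tau)$ for each fixed $j$, this proves the last assertion.

Put $\langle i\rangle=1+\dist(i,Q\Z)$, or $\langle i\rangle=1+|i|$ if $Q=\infty$. For $t=(i+r)\tau$ with $0\le r\le1$,
\[
\xi(t)\asymp\langle i\rangle^{-2},\qquad \dist(x(t),O_\delta)\ge c\langle i\rangle^{-2}\min\{r,1-r\}.
\]
For $0\le j<n$ we have $\langle i+j\rangle\le m_{i,n}:=\min\{\langle i\rangle+n,Q\}$. In the variable $t$, the measure $(DY_{n\tau}^\delta)^{1/2}\dd x$ becomes $(\xi(t)\xi(t+n\tau))^{1/2}\dd t$. Hence the $n$th term of the sum is at most
\[
C\sum_{i\bmod Q}\frac1{\langle i\rangle\langle i+n\rangle}\int_0^1e^{-c\,n\,m_{i,n}^{-2\alpha}\min\{r,1-r\}^\alpha}\dd r
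\le C\sum_{i\bmod Q}\frac{\min\{1,m_{i,n}^2n^{-2\varrho}\}}{\langle i\rangle\langle i+n\rangle}.
\]
We sum this over $N\le n<2N$.

Suppose first that $N\le Q$. If $\langle i\rangle\le4N$, the numerator is at most $CN^{2-2\varrho}$. The sum of $1/\langle i+n\rangle$ over $n$ is $O(\log2N)$, and so is the sum of $1/\langle i\rangle$ over these $i$. This part contributes at most $CN^{2-2\varrho}\log^2(2N)$. If $\langle i\rangle>4N$, then $\langle i+n\rangle\ge\langle i\rangle/2$ and $m_{i,n}\le2\langle i\rangle$. This part contributes at most
\[
CN\sum_{l\ge1}\min\{l^{-2},N^{-2\varrho}\}\le CN^{1-\varrho}.
\]
If $N>Q$, use $m_{i,n}\le Q$. The total is at most $CQ^2N^{-2\varrho}(N/Q)\log^2(2Q)\le CN^{2-2\varrho}\log^2(2N)$. Since $2-2\varrho<1-\varrho$, the lemma follows.
\end{proof}

Call a pair $(g,\psi)$ \emph{admissible} if $g=HR_{p/q}H^{-1}$ with $H\in\Diff$ and $\gcd(p,q)=1$, if $\psi\in C^\alpha$, and if there are an orbit $O$ of $g$ and a constant $c>0$ such that
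\[
\psi_q=0\ \text{ on }O,\qquad \psi_q\le-c\dist(\cdot,O)^\alpha\ \text{ on }\T .
\]

\begin{lemma}\label{lem:step-holder}
Let $(g,\psi)$ be admissible with $\mathcal Z(g,\psi)<Z_0$. Every neighborhood of $(g,\psi)$ in $\Diff\times C^\beta$ contains an admissible pair $(\hat g,\hat\psi)$ with $\mathcal Z(\hat g,\hat\psi)<Z_0$ and $\rot\hat g\ne\rot g$.
\end{lemma}

\begin{proof}
Let $P:\T\to\T$ be the $q$-fold covering $P(x)=qH^{-1}(x)$. Composing $H$ with a rotation, we may assume $O=P^{-1}(0)$. Put $v=q^{-1}\sum_{j<q}j\,\psi\circ g^j$. Then $\psi=v\circ g-v+\psi_q/q$, and $\psi_q$ is $g$-invariant. Therefore
\[
\psi=v\circ g-v-\phi\circ P,\qquad v,\phi\in C^\alpha,\quad\phi(0)=0,\quad\phi(x)\ge c_1|\sin\pi x|^\alpha,
\]
for some $c_1>0$. We introduce parameters $\tau\in(0,1]$, $\epsilon,\eta\ge0$ and $\delta$ as above, with $\eta>0$ whenever $\delta>0$. Put $\phi^\eta=(\phi-\eta)^+$ and
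\begin{align*}
\Psi&=k-\frac1\tau\int_0^\tau\phi^\eta\circ Y_t^\delta\dd t-\epsilon\dist(\cdot,O_\delta)^\alpha,\\
\hat g&=HR_{p/q}Y_\tau^{q,\delta}H^{-1},\qquad \hat\psi=v\circ\hat g-v+\Psi\circ P .
\end{align*}
Here $k=0$ if $\delta=0$. If $\delta>0$, then $k$ is the mean of $\phi^\eta$ over one period of the flow:
\[
k=\delta\int_\T\frac{\phi^\eta\dd x}{\sin^2\pi x+\delta^2\cos^2\pi x}\le\delta C_\eta,\qquad
C_\eta=\int_\T\frac{\phi^\eta\dd x}{\sin^2\pi x}.
\]
The constant $C_\eta$ is finite because $\phi^\eta$ vanishes near $0$. Since $P\circ\hat g=Y_\tau^\delta\circ P$, a change of variables gives
\begin{equation}\label{eq:compare}
\zeta_n(\hat g,\hat\psi)\le\|DH\|_\infty e^{2\|v\|_\infty}\zeta_n(Y_\tau^\delta,\Psi).
\end{equation}

We choose the four parameters one after another, each by letting it tend to zero. In each limit $\hat g$ converges in $C^\infty$. The function $\hat\psi$ converges uniformly and stays bounded in $C^\alpha$, so it converges in $C^\beta$. Each $\zeta_n$ therefore converges. To keep $\mathcal Z<Z_0$, it is enough to check that the tails of $\sum_n\zeta_n(Y_\tau^\delta,\Psi)$ are uniformly small.

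\emph{Step 1: choice of $\tau$.} Let $\epsilon=\eta=\delta=0$ and $\tau\to0$, so that $(\hat g,\hat\psi)\to(g,\psi)$. Along $x_t=Y_t^0x$ we have
\[
\frac{\mathrm d}{\mathrm dt}\,\frac12\log DY_t^0(x)\le\pi|\sin\pi x_t|^\alpha,\qquad
\frac1{|\sin\pi x_t|}\le\frac1{|\sin\pi x|}+\pi t .
\]
For $\tau\le c_1/(2\pi)$ it follows that
\[
\tfrac12\log DY_{n\tau}^0(x)+\Psi_n(x)\le-\frac{c_1}{2\tau}\int_0^{n\tau}|\sin\pi x_t|^\alpha\dd t
\le-c\min\{n|\sin\pi x|^\alpha,n^{1-\alpha}\}.
\]
Hence $\zeta_n(Y_\tau^0,\Psi)\le Cn^{-1/\alpha}$, uniformly in $\tau$. Fix $\tau$ small.

\emph{Step 2: choice of $\epsilon$.} Increasing $\epsilon$ decreases $\hat\psi$, and so does not increase $\mathcal Z$. Fix $\epsilon>0$ small.

\emph{Step 3: choice of $\eta$.} For $\delta=0$ and all $\eta\ge0$ we have $\Psi\le-\epsilon\dist(\cdot,O_0)^\alpha$. Lemma~\ref{lem:tail} controls the tails as $\eta\to0$. Fix $\eta>0$ small.

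\emph{Step 4: choice of $\delta$.} Let $\delta=1/(\tau Q)$, where $Q\to\infty$ through multiples of $q$. The $n$th Birkhoff sum of the first two terms of $\Psi$ is
\[
nk-\frac1\tau\int_0^{n\tau}\phi^\eta\circ Y_t^\delta\dd t .
\]
It vanishes for $n=Q$ and is $Q$-periodic in $n$, so it never exceeds $Qk\le C_\eta/\tau$. Lemma~\ref{lem:tail} again controls the tails, uniformly in $Q$. Fix $Q$ large.

It remains to check admissibility. By \eqref{eq:Gamma}, $\hat g$ is smoothly conjugate to the rotation by $(pQ+1)/(qQ)\ne p/q$. This fraction is in lowest terms because $q$ divides $Q$. The invariant set $\hat O=P^{-1}(O_\delta)$ has $qQ$ points, so it is a single orbit. Finally,
\[
\hat\psi_{qQ}=q\,\Psi_Q\circ P=-q\epsilon\sum_{j<Q}\dist(Y_{j\tau}^\delta\circ P,O_\delta)^\alpha .
\]
This vanishes on $\hat O$ and is at most $-c\dist(\cdot,\hat O)^\alpha$ for some $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
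The pair $(\mathrm{id},-|\sin\pi x|^\alpha)$ is admissible and has $\mathcal Z<\infty$. Fix $Z_0$ larger than this value. Let $\mathcal X$ be the closure in $\Diff\times C^\beta$ of the admissible pairs with $\mathcal Z<Z_0$. This is a nonempty Baire space on which $\mathcal Z\le Z_0$. For each rational $\theta$, the set $\{\rot\ne\theta\}$ is open in $\mathcal X$, and it is dense by Lemma~\ref{lem:step-holder}. So some $(f,\psi)\in\mathcal X$ has irrational rotation number. The map $f$ is minimal and has a unique invariant measure $\mu$.

Take admissible pairs converging to $(f,\psi)$. The uniform measures on their orbits $O$ converge weakly to $\mu$, because every limit point is $f$-invariant. Each approximating function has mean zero on its orbit, so $\int\psi\dd\mu=0$. Lemma~\ref{lem:suspension} completes the proof.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Flows with an invariant volume}

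\begin{corollary}
Suppose that the flow preserves a measure $\rho\,m$ with $0<c\le\rho\le C$. Then $G_*(a)=+\infty$ if and only if
\begin{equation}\label{eq:volume}
\int_M\frac{\mathrm dm}{\omega(a)-\bar a}=+\infty ,
\end{equation}
and in that case $\cL$ has a principal eigenvalue for every kernel.
\end{corollary}

\begin{proof}
The Jacobian of $\Phi_t$ equals $\rho/(\rho\circ\Phi_t)$ almost everywhere, so $c/C\le\chi^2\le C/c$. Apply Theorem~\ref{thm:A}.
\end{proof}

This covers every divergence-free field and all its positive time changes. For a flow generated by an isometric action of a compact abelian group, $\bar a$ is the Haar average over the orbit closure. Condition \eqref{eq:volume} is then the quotient condition of \cite[Theorem~3]{LZZ}, and Theorem~\ref{thm:A}(iii) supplies its converse in the uniform sense.

\subsection{Flows with stagnation points}

\begin{example}[One stagnation point]
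On $\T^d$ let $V=\phi\,b\cdot\nabla$. Assume that $b$ has rationally independent entries, and that $\phi\in C^1$ vanishes at $0$ and is positive elsewhere. Testing invariance with trigonometric polynomials shows that a probability measure $\nu$ is invariant exactly when $\phi\nu$ is a multiple of $m$.

If $1/\phi\notin L^1$, the only invariant measure is the Dirac mass at $0$, and Corollary~\ref{cor:UE}(ii) applies. If $1/\phi\in L^1$, as happens when $\phi\asymp|x|^2$ and $d\ge3$, there is one more ergodic measure $\mu$. It is proportional to $\phi^{-1}m$, so its density is unbounded. When $\int a\dd\mu\ge a(0)$, Theorem~\ref{thm:A} gives a principal eigenvalue for every kernel. When $\int a\dd\mu<a(0)$, Proposition~\ref{prop:bad} shows that $a$ is a uniform limit of potentials with $\varepsilon_c>0$.
\end{example}

One might expect $G_*(a)<\infty$ to imply $\varepsilon_c(a')>0$ for some $a'\sim a$. This is false, which is why Theorem~\ref{thm:A}(iii) is stated in terms of a uniform gap.

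\begin{example}[Two stagnation points]\label{ex:uniform}
On $\T^2$ let
\[
V=(\sin^2\pi x\cos^4\pi x+\sin^2\pi y)\,\partial_x .
\]
The orbits with $y\ne0$ are periodic. As $y\to0$, they spend a time $\asymp|y|^{-1}$ near $(0,0)$ and a time $\asymp|y|^{-3/2}$ near $(1/2,0)$. The time average $k(y)$ of $\cos^2\pi x$ over the orbit therefore extends continuously by $k(0)=0$. Put
\[
a(x,y)=k(y)-\cos^2\pi x-|\sin\pi y|^{3/4}.
\]
The ergodic averages of $a$ are $-|\sin\pi y|^{3/4}$ on the periodic orbits, $-1$ at $(0,0)$, and $0$ at $(1/2,0)$. Hence $\omega(a)=0$, and $G_*(a)\le\int|\sin\pi y|^{-3/4}\dd y<\infty$ by Lemma~\ref{lem:G}.

Let $a'\sim a$. Then $a'(0,0)=-1$, so $a'\le-1/2$ on a square $[-2r,2r]^2$ with $0<r<1/8$. Start at $(x,y)$ with $r\le x\le2r$ and $y>0$ small, and let $t$ be the time needed to reach $(1-r,y)$. The rest of the period is spent in the square and lasts at least $c/y$. The integral of $a'$ over a full period is $O(y^{-3/4})$. Thus $S_ta'(x,y)\ge c'/y$ for some $c'>0$. Since $S_ta'$ is Lipschitz in $t$ and $e^{c'/y}$ is not integrable, $I_*(a')=+\infty$. So $\varepsilon_c(a')=0$ for every $a'\sim a$, although $G_*(a)<\infty$.
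\end{example}

\section{Conclusion}

A flow guarantees a principal eigenvalue for all continuous potentials precisely when its invariant measures are absolutely continuous. For a given potential, the integral \eqref{eq:Gstar} decides whether the ergodic averages alone force a uniform spectral gap at every coupling strength. It is not a necessary condition for existence for an individual potential, as Example~\ref{ex:uniform} shows.

Minimality and unique ergodicity do not suffice for existence. On the two-torus, H\"older regularity of order $1/2$ restores it, and this exponent is optimal. From dimension three on, even $C^\infty$ regularity does not. We have not decided whether the examples of Theorem~\ref{thm:C}(iii) can be made real-analytic, or whether Theorem~\ref{thm:C}(i) holds for vector fields that are only $C^1$.

\end{document}
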